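\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\G}{\Gamma}
\newcommand{\g}{\gamma}
\newcommand{\al}{\alpha}
\newcommand{\cO}{\mathcal O}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\M}{\mathfrak M}
\newcommand{\fQ}{\mathfrak Q}
\newcommand{\fF}{\mathfrak F}
\newcommand{\bS}{\mathbb S}
\newcommand{\sE}{\mathsf E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sP}{\mathsf P}
\newcommand{\sQ}{\mathsf Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\Nm}{\operatorname{Nm}}

\begin{document}
\title{Hecke correspondences, wreath products, and the two forms
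of the McKay correspondence}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A finite subgroup $\G\subset SL_2(\C)$ produces the basic
representation of a quantum affine algebra in two ways: by Hecke
correspondences between quiver varieties, and by induction and
restriction between the wreath products $\G_n$. For $|\G|>2$ we
identify the two constructions by equivalences of derived
categories. When two of the quiver varieties are Hilbert schemes of
points on the minimal resolution of $\C^2/\G$ in a certain stable
range, every composite of Hecke functors from one to the other
becomes a direct sum of shifted induction--restriction functors.
For arbitrary weights the two families of functors generate the
same thick category, and on equivariant K-theory Nakajima's action
becomes the vertex representation of Frenkel, Jing and Wang. The
main geometric step, valid on every smooth quasi-projective
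surface, is that the Bridgeland--King--Reid--Haiman equivalence
turns modification of ideals along a smooth curve into induction.
\end{abstract}

\section*{Introduction}

Let $\G$ be a finite subgroup of $SL_2(\C)$, let $Y$ be the minimal
resolution of $\C^2/\G$, and let $\widehat{\mathfrak g}$ be the
affine Lie algebra given by the McKay graph. Its basic
representation was constructed geometrically by Grojnowski and
Nakajima, from the Hilbert schemes $Y^{[n]}$ \cite{Gr,N2} and from
the quiver varieties $\M(\mu)$ of $\G$-invariant ideals in
$\C[x,y]$ \cite{N1,N3}. Frenkel, Jing and Wang \cite{FJW1,FJW2}
constructed it, together with its $q$-deformation, from the
characters of the wreath products $\G_n=\G^n\rtimes S_n$.

Wang \cite{W} asked for a direct isomorphism between these two
forms of the McKay correspondence. He proposed to obtain it from an
equivalence between the derived categories $D(Y^{[n]})$ and
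$D_{\G_n}(\C^{2n})$, and showed that such an equivalence would
match the bilinear forms. He left open the comparison of the
operators, which come from correspondences on one side and from
induction and restriction on the other.

The equivalence has since been established \cite{BKR,H1,KV}, and
each $\M(\mu)$ is known to admit one as well \cite{BK}. Both
constructions have also been lifted to derived categories, the
geometric one by Cautis, Kamnitzer and Licata \cite{CKL} and the
group theoretic one by Cautis and Licata \cite{CL1,CL2}. The
comparisons of operators known to us concern homology or K-theory,
and use a torus with isolated fixed points. For trivial $\G$ they
are due to Feigin--Tsymbaliuk \cite{FT} and Schiffmann--Vasserot
\cite{SV}. For cyclic $\G$ they are due to Nagao \cite{Na} in
homology and to Wen \cite{We} in K-theory. In types $D$ and $E$
there is no such torus.

In this paper we compare the functors themselves, in all types
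except $A_1$. The weights $\mu$ are indexed by pairs $(\beta,n)$,
with $\beta$ in the finite root lattice and $\dim\M(\mu)=2n$. For
each of them we construct an equivalence of $\C^\times$-equivariant
derived categories
\[
 \Psi_\mu: D(\M(\mu))\longrightarrow D_{\G_n}(\C^{2n}).
\]
Call $\mu$ {\em deep} if $(\beta,\al_i)\le -n$ for every finite
simple root $\al_i$. Then $\M(\mu)=Y^{[n]}$, and $\Psi_\mu$ is the
Bridgeland--King--Reid--Haiman equivalence. Every weight is
conjugate to a deep one under the affine Weyl group.

Let $\rho$ be an irreducible representation of a wreath product in
which no factor $\G$ has invariants. Let $\sP^\rho$ be the functor
of induction with the skyscraper sheaf $\cO_0\otimes\rho$, and let
$\sQ^\rho$ be its right adjoint. Our main result
(Theorem~\ref{th_cat}) is that every composite $\mathsf X$ of Hecke
functors from a deep weight $\mu$ to a deep weight $\mu'$, through
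arbitrary intermediate weights, satisfies
\[
 \Psi_{\mu'}\,\mathsf X\,\Psi_\mu^{-1}\;\cong\;
 \bigoplus\ (\text{shifts of }\sP^\rho\sQ^\sigma),
\]
and that every $\sP^\rho\sQ^\sigma$ occurs. Between arbitrary
weights the two families of kernels generate the same thick
subcategory. On K-theory the $\Psi_\mu$, suitably rescaled,
assemble to an isomorphism from Nakajima's representation of
$U_q(\widehat{\mathfrak g})$ to the wreath product vertex
representation (Theorem~\ref{th_K}). This gives the direct
isomorphism asked for in \cite{W}.

The link between the two sides is Theorem~\ref{th_curve}. For a
smooth curve $C$ on any smooth quasi-projective surface, it
identifies the correspondence of ideals $I_CI\subset I'\subset I$
with an induction functor. We show by two trace maps that the
kernel of induction is a direct summand of the geometric kernel,
and then observe that the latter is indecomposable. At a deep weight
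this correspondence is also a single product of Hecke
correspondences (Theorem~\ref{th_word}). The idea of passing to
deep weights comes from the RoCK blocks of symmetric groups
\cite{ChK}, and the products we use are the Gelfand--Graev words of
Evseev and Kleshchev \cite{EK}.

Three things are not done here. The group of order two is excluded,
because \cite{CKL} excludes multiple edges. We do not treat the
toroidal extension of the action. Finally, we show that a single
Hecke functor becomes an iterated cone of the $\sP^\rho\sQ^\sigma$
and compute its class, but we do not identify this cone with the
particular complex written down in \cite{CL2}.

Section~\ref{s1} treats Hilbert schemes of an arbitrary surface.
Section~\ref{s2} relates them to quiver varieties and defines
$\Psi_\mu$. Section~\ref{s3} contains the two comparison theorems.
Throughout, $D(-)$ is the bounded derived category of coherent
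sheaves and functors are derived. All functors are given by
kernels, and an isomorphism of functors means an isomorphism of
kernels.

\section{Hilbert schemes and induction functors}\label{s1}

\subsection{The McKay equivalence}

Let $X$ be a smooth connected quasi-projective surface. Let
$\Delta_n$ be the determinant of the tautological bundle on
$X^{[n]}$ with fibre $H^0(\cO_Z)$. Let
$\cU_n\subset X^{[n]}\times X^n$ be the reduced fibre product over
$X^n/S_n$. We use two theorems.
\begin{itemize}
\item[(H1)] The variety $\cU_n$ is irreducible, normal and
Gorenstein, and it is finite and flat of degree $n!$ over
$X^{[n]}$. Its relative dualizing sheaf is the pullback of
$\Delta_n^{-1}$, tensored with the sign character \cite{H1}.
\item[(H2)] The kernel $\cO_{\cU_n}$ defines an equivalence
$\Phi_n:D(X^{[n]})\to D_{S_n}(X^n)$ \cite{BKR,H2}.
\end{itemize}
The last assertion of (H1) says that multiplication in
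$\cO_{\cU_n}$, followed by projection to the sign component
$\Delta_n$, is a perfect pairing. This is local on $X$, so it
follows from the case of the plane. Since the inverse of $\Phi_n$
is also given by a kernel, $\Phi_n$ remains an equivalence after
taking the product with any variety.

\subsection{A correspondence along a curve}

Let $C\subset X$ be a smooth connected closed curve and let
$k\ge1$. The symmetric product $C^{(k)}$ lies in $X^{[k]}$, and
\begin{equation}\label{eq_Ck}
 \cU_k\times_{X^{[k]}}C^{(k)}=C^k .
\end{equation}
Indeed, $C^k$ is a closed subscheme of the left side, and both are
finite and flat of degree $k!$ over $C^{(k)}$.

Consider the closed subscheme
\[
 \fQ=\{(I,I')\mid I_CI\subset I'\subset I\}
 \subset X^{[n]}\times X^{[n+k]} .
\]
The quotient $\cT=I/I'$ is a flat family of sheaves of length $k$
on $C$. Let $p:\fQ\times C\to\fQ$ be the projection, put
$T=p_*\cT$, and let $\mathcal D$ be the relative divisor of $\cT$.
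Then $\det T=\Delta_{n+k}\otimes\Delta_n^{-1}$, and we have proper
maps
\[
 X^{[n]}\times C^{(k)}\xleftarrow{\ b\ }\fQ
 \xrightarrow{\ a\ }X^{[n+k]},
 \qquad b=(I,\mathcal D),\quad a=I'.
\]
The map $b$ is an isomorphism over the open set of pairs with
disjoint supports. We omit pullbacks of line bundles from the
notation.

\begin{lemma}\label{lem_Q}
The scheme $\fQ$ is smooth and irreducible of dimension $2n+k$,
and the relative canonical bundle of $b$ is
$\omega_b\cong\Delta_k\otimes(\det T)^{-1}$.
\end{lemma}

\begin{proof}
Any finite subset of $X$ has an affine neighbourhood on which
$I_C=(f)$. On the smooth double cover $u^2=f$, the ideals invariant
under $u\mapsto-u$ are the $I'\oplus uI$ with
$fI\subset I'\subset I$. So $\fQ$ is locally a union of components
of the fixed locus of an involution of a smooth Hilbert scheme,
and is smooth. For a line in the plane, $\fQ$ is thus a multigraded
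Hilbert scheme of $\C[x,u]$, which is irreducible by \cite{MS}. In
general $\fQ$ is analytically locally a product of open subsets of
these. Hence the pairs with disjoint supports are dense, which
gives irreducibility and the dimension.

For a vector bundle $F$ on $\fQ\times C$ there is a canonical
isomorphism
\begin{equation}\label{eq_norm}
 \det p_*(F\otimes\cT)\cong
 (\det T)^{\operatorname{rk}F}\otimes\Nm(\det F),
\end{equation}
where $\Nm$ is the norm along $\mathcal D$. Indeed, locally on
$\fQ$ the bundle $F$ is trivial near $\mathcal D$, and a change of
trivialization $g$ acts on both sides by
$\prod_{c\in\mathcal D}\det g(c)$.

Choose a locally free resolution $0\to F_1\to F_0\to I\to0$ of the
universal ideal on $X^{[n]}\times X$. Then
$\operatorname{rk}F_0=\operatorname{rk}F_1+1$ and
$\det F_0\cong\det F_1$. The relative Quot scheme of length $k$
quotients of $F_0|_C$ is smooth over $X^{[n]}$. Its relative
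tangent bundle is $p_*(F^\vee\otimes\cT)$, where the universal
kernel $F$ has determinant $(\det F_0)(-\mathcal D)$. In it, $\fQ$
is the zero scheme of a section of $p_*(F_1^\vee\otimes\cT)$, and
the section is regular because $\dim\fQ=2n+k$. By adjunction and
\eqref{eq_norm},
\[
 \omega_{\fQ/X^{[n]}}^{-1}\cong\det T\otimes\Nm\cO(\mathcal D).
\]
The case $n=0$ gives
$\omega_{C^{(k)}}^{-1}\cong\Delta_k\otimes\Nm\cO(\mathcal D)$, and
the lemma follows by taking the quotient.
\end{proof}

\subsection{Identification of two functors}

Let $L$ be a line bundle on $C$, and let $L^{(k)}$ be the line
bundle on $C^{(k)}$ whose pullback to $C^k$ is $L^{\boxtimes k}$.
Define
\[
 \mathsf G_L^{(k)}:D(X^{[n]})\to D(X^{[n+k]}),\qquad
 E\mapsto a_*\,b^!(E\boxtimes L^{(k)}).
\]
Its kernel is the line bundle
$\mathcal N=\omega_b\otimes L^{(k)}$ on $\fQ$.

\begin{theorem}\label{th_curve}
For all $n\ge0$ and $k\ge1$ there is an isomorphism
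\[
 \Phi_{n+k}\circ\mathsf G_L^{(k)}\;\cong\;
 \Ind_{S_n\times S_k}^{S_{n+k}}
 \bigl(\Phi_n(-)\boxtimes L^{\boxtimes k}\bigr).
\]
It is equivariant for any $\C^\times$-action on $(X,C,L)$.
\end{theorem}

\begin{proof}
Put $\widetilde\fQ=\fQ\times_{X^{[n+k]}}\cU_{n+k}$, with its proper
map $g$ to $X^{[n]}\times X^{n+k}$. The two kernels are
\[
 \mathcal G=g_*\mathcal N,\qquad
 \mathcal M=\Ind\mathcal M_0,\qquad\text{where }
 \mathcal M_0=\cO_{\cU_n}\boxtimes L^{\boxtimes k}.
\]
Let $h:W\to\cU_n\times C^k$ be the base change of $b$. The scheme
$W$ is finite, flat and generically \'etale over $\fQ$, hence
reduced. So its natural map to $X^{[n+k]}\times X^{n+k}$ factors
through $\cU_{n+k}$. This gives a finite
$S_n\times S_k$-equivariant map $\iota:W\to\widetilde\fQ$ over
$\fQ$, with $g\iota=h$.

By (H1) and \eqref{eq_Ck}, the dualizing sheaves of $W$ and
$\widetilde\fQ$ over $\fQ$ are $\Delta_n^{-1}\otimes\Delta_k^{-1}$
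and $\Delta_{n+k}^{-1}$, each tensored with the sign character.
By Lemma~\ref{lem_Q} their quotient is $\omega_b^{-1}$. Therefore,
equivariantly,
\[
 \iota^!\mathcal N\cong h^*\mathcal M_0,\qquad
 \iota^*\mathcal N\cong h^!\mathcal M_0 .
\]
Units and traces now give maps
\begin{align*}
 u_0&:\ \mathcal M_0\to h_*h^*\mathcal M_0
       =g_*\iota_*\iota^!\mathcal N\to\mathcal G,\\
 v_0&:\ \mathcal G\to g_*\iota_*\iota^*\mathcal N
       =h_*h^!\mathcal M_0\to\mathcal M_0 .
\end{align*}
By Frobenius reciprocity they extend to $S_{n+k}$-equivariant maps
$u:\mathcal M\to\mathcal G$ and $v:\mathcal G\to\mathcal M$.

We claim that $vu$ is invertible. The sheaf $\mathcal M$ is a sum of
line bundles on the translates of $\cU_n\times C^k$, indexed by
$S_{n+k}/(S_n\times S_k)$. These are distinct irreducible varieties
of the same dimension, so there are no maps between different
summands. It is therefore enough to consider $v_0u_0$, which is a
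regular function on $\cU_n\times C^k$.

Consider a point at which the last $k$ coordinates differ from the
first $n$. Over a neighbourhood of this point $h$ is an
isomorphism. So is $\iota$, because there $\cU_{n+k}$ is the product
$\cU_n\times\cU_k$ and \eqref{eq_Ck} applies. Thus $v_0u_0$ does not
vanish at such a point. The remaining points form a subset of
codimension at least two, so $v_0u_0$ is a unit. This proves the
claim.

It follows that $\mathcal M$ is a nonzero direct summand of
$\mathcal G$. On the other hand, $\mathcal G$ is the image of
$\mathcal N$ under the equivalence
\[
 \mathrm{id}\boxtimes\Phi_{n+k}:D(X^{[n]}\times X^{[n+k]})
 \to D_{S_{n+k}}(X^{[n]}\times X^{n+k}).
\]
A line bundle on a connected subvariety is indecomposable. Hence
$\mathcal G$ is indecomposable, and $u$ is an isomorphism. All the
maps used can be taken $\C^\times$-equivariant.
\end{proof}

\begin{remark}
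The case $k=1$ follows from Haiman's inductive description of
$\cU_n$ by nested Hilbert schemes \cite{H1}; see also
\cite{Kr,Lo}. For a line in the plane, the flag versions of $\fQ$
and their action on torus-equivariant K-theory are studied in
\cite{CGM}.
\end{remark}

\section{Quiver varieties and Hilbert schemes}\label{s2}

From now on $|\G|>2$, and all categories are equivariant for the
scaling action of $\C^\times$ on $\C^2$. A {\em shift} is a
composite of a cohomological shift $[l]$ and a grading shift
$\{m\}$. We write $\simeq$ for isomorphism up to shift.

\subsection{The Hecke functors}

Let $\g_0,\dots,\g_r$ be the irreducible representations of $\G$,
with $\g_0$ trivial. Put $A=\C[x,y]$, and let $\bS_j$ be the
skyscraper sheaf $\cO_0\otimes\g_j$. Let $\al_0,\dots,\al_r$ be the
simple roots of $\widehat{\mathfrak g}$, $\delta$ the minimal
imaginary root, and $Q$ the lattice spanned by $\al_1,\dots,\al_r$.
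By a {\em weight} we mean a weight of the basic representation.
These are the elements
\[
 (\beta,n):=\Lambda_0+\beta-
 \bigl(\tfrac12|\beta|^2+n\bigr)\delta,
 \qquad\beta\in Q,\quad n\ge0 .
\]
We use the same notation when $n<0$, and write $n=n(\mu)$. For a
real root $\al$ we have
\begin{equation}\label{eq_n}
 n(\mu-k\al)=n(\mu)+k(\mu,\al)-k^2 .
\end{equation}

For $\mu=\Lambda_0-\sum v_j\al_j$, let $\M(\mu)$ be the variety of
$\G$-invariant ideals $J\subset A$ with
$A/J\cong\bigoplus\g_j^{\oplus v_j}$. It is the quiver variety with
framing $\Lambda_0$. It is nonempty exactly when $\mu$ is a weight,
and is then smooth and connected of dimension $2n(\mu)$
\cite{N1,CB}. The variety $X_{\G,n}$ of \cite{W} is $\M(0,n)$.

The Hecke correspondence
$\mathfrak B_j^{(k)}\subset\M(\nu)\times\M(\nu-k\al_j)$ consists of
the pairs $J\supset J'$. It is smooth of half the dimension of the
product, and on it $J/J'=\bS_j\otimes\mathcal V$ for a vector bundle
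$\mathcal V$ of rank $k$. We use the following results of
\cite[\S\S2.3, 3.5, 3.6]{CKL}, which rest on \cite{CKL2,CKL3,CK}.
The tautological bundles there are dual to the components of $A/J$.
\begin{itemize}
\item[(K1)] There are functors
$\sF_j^{(k)}:D(\M(\nu))\to D(\M(\nu-k\al_j))$ whose kernels are
shifts of the line bundles $(\det\mathcal V)^{k-(\nu,\al_j)}$ on
$\mathfrak B_j^{(k)}$. Up to shift, $\sF_j^{(k)}$ has a two-sided
adjoint $\sE_j^{(k)}$.
\item[(K2)] These kernels satisfy the commutator, Serre and divided
power relations of $U=U_q(\widehat{\mathfrak g})$ as direct sum
decompositions, with $q$ read as $[1]\{-1\}$. The resulting action
on K-theory is Nakajima's \cite{N3}, conjugated by line bundles.
\item[(K3)] There are equivalences
$\sT_j:D(\M(\nu))\to D(\M(s_j\nu))$ which satisfy the braid
relations and lift Lusztig's braid operators. Each $\sT_j^{\pm1}$
is an iterated cone of shifts of composites of the $\sE_j^{(l)}$
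and $\sF_j^{(l)}$. If $\nu+\al_j$ is not a weight, then
$\sT_j^{\pm1}\simeq\sF_j^{(k)}$ on $D(\M(\nu))$, where
$k=(\nu,\al_j)$.
\end{itemize}
A {\em word} is a composite of functors $\sE_j^{(k)}$ and
$\sF_j^{(k)}$. After replacing all $\sT_j$ by their inverses if
necessary, we may assume that they lift the operators implementing
the automorphisms $T_j$ of \cite{BCP}, up to a scalar on each weight
space. For dominant $\beta\in Q$, let $\sT_\beta$ be the product of
the $\sT_j$ along a reduced expression of the translation
$t_\beta$. This extends to an action of the group $Q$, with
$\sT_{\beta'}$ taking the weight $(\beta,n)$ to $(\beta+\beta',n)$.

We record one elementary fact.
\begin{itemize}
\item[(K4)] If $\nu+\al_j$ is not a weight and $k=(\nu,\al_j)$, then
$\mathfrak B_j^{(k)}$ is the graph of a morphism
$\M(\nu)\to\M(s_j\nu)$, and $\sF_j^{(k)}$ is the direct image up to
shift.
\end{itemize}
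Indeed, for $J\in\M(\nu)$ we have
$\Ext^1(J,\bS_j)=\Hom(\bS_j,A/J)^*=0$. So $\Hom(J,\bS_j)$ has
dimension $k$, and $\mathfrak B_j^{(k)}\to\M(\nu)$ is a bijection
of smooth varieties. The exponent in (K1) is zero.

\subsection{Deep weights}

Let $\mathcal R=\bigoplus\mathcal R_j\otimes\g_j$ be the
tautological bundle on $Y$. It is globally generated, and the
exceptional curves $C_1,\dots,C_r$ are numbered so that
$\deg\mathcal R_j|_{C_i}=\delta_{ij}$ \cite{GSV}. The functor
$\phi=R\Gamma(Y,\mathcal R\otimes-)$ is an equivalence
$D(Y)\to D_\G(\C^2)$ \cite{KV}. It satisfies $\phi(\cO_Y)=A$ and
$\phi(\cO_{C_i}(-1))=\bS_i$.

For $\beta\in Q$ put $d_i=-(\beta,\al_i)$. A weight $(\beta,n)$ is
{\em deep} if $d_i\ge n$ for $1\le i\le r$. In this case
$\beta=-\sum m_i\al_i$ with $m_i\ge0$. We put $D=\sum m_iC_i$, so
that $\cO(-D)$ has degree $d_i$ on $C_i$. The next lemma is a form
of the quiver description of $Y^{[n]}$ due to Nakajima and
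Kuznetsov \cite{Ku}.

\begin{lemma}\label{lem_deep}
If $(\beta,n)$ is deep, then $I\mapsto\phi(I(-D))$ is an
isomorphism $Y^{[n]}\to\M(\beta,n)$.
\end{lemma}

\begin{proof}
On $Y$, a line bundle of nonnegative degree on each $C_i$ is
globally generated, and one of positive degree on each $C_i$ is
very ample \cite[Theorem 12.1]{Li}. A subscheme of length $n$ in
projective space is cut out by forms of degree $n$. Hence $I(-D)$
is globally generated. Since $H^1(\cO_Y)=0$ and $H^2$ of every
coherent sheaf on $Y$ vanishes, $J=\phi(I(-D))$ is an ideal of $A$.
By cohomology and base change these ideals form a flat family.

We have $\chi(\cO_D)=\frac12|\beta|^2$. By Riemann--Roch, $A/J$ has
class $\sum m_i\al_i+(\frac12|\beta|^2+n)\delta$, so
$J\in\M(\beta,n)$. The resulting morphism is injective because
$\phi$ is an equivalence. It is proper because it is compatible
with the Hilbert--Chow maps. Both varieties are smooth and connected
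of dimension $2n$, so it is an isomorphism.
\end{proof}

We use this identification at all deep weights.

\begin{lemma}\label{lem_trans}
Let $\mu=(\beta,n)$ be deep and let $\beta'\in Q$ be dominant. Then
each reflection $s_j$ in a reduced expression of $t_{-\beta'}$,
applied in turn to $\mu$, acts on a weight $\nu$ for which
$\nu+\al_j$ is not a weight. Consequently $\sT_{\beta'}^{-1}$ is a
shift of a word on $D(\M(\mu))$, and it is a shift of the identity
of $D(Y^{[n]})$.
\end{lemma}

\begin{proof}
The elements $\nu+\al_j$ in question are conjugate to the $\mu+\al$,
where $\al$ is a positive root made negative by $t_{-\beta'}$. Such
a root has the form $l\delta-\bar\al$, with $l\ge1$ and $\bar\al$ a
positive finite root. So $(\mu,\al)>n$, and $\mu+\al$ is not a
weight by \eqref{eq_n}.

By (K3) and (K4), $\sT_{\beta'}^{-1}$ is up to shift a word, and
also the direct image along a morphism $Y^{[n]}\to Y^{[n]}$. Hecke
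correspondences do not change ideals away from the origin. So this
morphism is the identity on a dense open set, hence everywhere.
\end{proof}

We can now define the equivalences. For a deep weight put
\[
 \Psi_\mu=\phi^{\boxtimes n}\circ\Phi_n:\
 D(Y^{[n]})\to D_{S_n}(Y^n)\to D_{\G_n}(\C^{2n}).
\]
For an arbitrary weight $\mu=(\beta,n)$, choose a dominant $\beta'$
such that $(\beta-\beta',n)$ is deep, and put
$\Psi_\mu=\Psi_{(\beta-\beta',n)}\circ\sT_{\beta'}^{-1}$. By
Lemma~\ref{lem_trans} this is independent of $\beta'$ up to shift,
and
\begin{equation}\label{eq_psi}
 \Psi_{(\beta+\beta',n)}\circ\sT_{\beta'}\simeq\Psi_{(\beta,n)}
 \qquad\text{for all }\beta,\beta'\in Q .
\end{equation}

\subsection{Induction as a word}

For a representation $\rho$ of $\G_k$, let
\[
 \sP^\rho=\Ind_{\G_n\times\G_k}^{\G_{n+k}}
 \bigl(-\boxtimes(\cO_0\otimes\rho)\bigr):\
 D_{\G_n}(\C^{2n})\to D_{\G_{n+k}}(\C^{2n+2k}),
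\]
and let $\sQ^\rho$ be its right adjoint. When $\rho$ is the tensor
power $\eta_k(\g_i)=\g_i^{\otimes k}$, we write $\sP_i^{(k)}$ and
$\sQ_i^{(k)}$. These are the Heisenberg functors of \cite{CL1}.

Fix $1\le i\le r$. Descending from the highest root to $\al_i$ by
simple roots, we obtain real roots
\[
 \al_0=\theta_0,\ \theta_1,\ \dots,\ \theta_m=\delta-\al_i,
 \qquad\theta_s=\theta_{s-1}+\al_{j_s},
\]
with $j_s\ne0$ and $(\theta_{s-1},\al_{j_s})=-1$. Put $j_0=0$,
$j_{m+1}=i$, and
\[
 \mathsf W_i^{(k)}=
 \sF_{j_{m+1}}^{(k)}\cdots\sF_{j_1}^{(k)}\sF_{j_0}^{(k)} .
\]

\begin{theorem}\label{th_word}
Let $\mu=(\beta,n)$, and suppose that $\mu'=(\beta,n+k)$ is deep.
Then
$\Psi_{\mu'}\,\mathsf W_i^{(k)}\,\Psi_\mu^{-1}\simeq\sP_i^{(k)}$.
The adjoint word corresponds to $\sQ_i^{(k)}$ up to shift.
\end{theorem}

\begin{proof}
Write $C=C_i$. By Theorem~\ref{th_curve}, it suffices to show that
$\mathsf W_i^{(k)}\simeq\mathsf G^{(k)}_{\cO_C(-1)}$. Let $\fF$ be
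the fibre product of the Hecke correspondences in the word. It
carries a chain of ideals
\[
 J=J_{-1}\supset J_0\supset\dots\supset J_{m+1}=J',\qquad
 J_{s-1}/J_s=\bS_{j_s}\otimes\mathcal V_s .
\]
We shall show that $\fF=\fQ$, and then compute the line bundle.

For $0\le s\le m$ the weight
$\Lambda_0-\theta_s=s_{j_s}\cdots s_{j_0}\Lambda_0$ is extremal. So
its quiver variety is a point, corresponding to a quotient $M_s$ of
$A$. By \eqref{eq_n}, $\Lambda_0-\theta_s+\al_{j_{s+1}}$ is not a
weight. Hence
\begin{equation}\label{eq_soc}
 \Hom(\bS_{j_{s+1}},M_s)=0\qquad(0\le s\le m),
\end{equation}
and by (K4) there are surjections $M_s\to M_{s-1}$ with kernel
$\bS_{j_s}$. For $c\in C$, applying $\phi$ to
$\cO_C(-1)\to\cO_c\to\cO_C(-2)[1]$ exhibits $\phi(\cO_C(-2)[1])$ as
a quotient of $A$ of class $\delta-\al_i$. So it equals $M_m$.

Since $\mu$ is deep, $\mu-\al_j$ is not a weight for $j\ne0$. Thus
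$\Hom(J,\bS_j)=0$ for $j\ne0$ at every point of $\fF$, and $J/J_s$
is generated by its invariant part $\mathcal V_0$. For $s\le m$,
after trivializing $\mathcal V_0$ locally, this quotient defines a
map to the quiver variety with framing $k\Lambda_0$ and extremal
weight $k(\Lambda_0-\theta_s)$. That variety is a reduced point.
Therefore, over the scheme $\fF$,
\[
 J/J_s\cong M_s\otimes\mathcal V_0,\qquad
 \mathcal V_s\simeq\mathcal V_0\qquad(s\le m).
\]
By \eqref{eq_soc}, $J_s/J_{s+1}$ is the submodule of
$\g_{j_{s+1}}$-isotypic elements of $J/J_{s+1}$ killed by $x$ and
$y$, and this remains true after any base change. So the chain is
determined by its ends. The proper map
$\fF\to\M(\mu)\times\M(\mu')$ is thus a monomorphism, hence a closed
immersion.

Write $J=\phi(I(-D))$ and $J'=\phi(I'(-D))$. Then $I'\subset I$;
put $\cT=I/I'$. Applying $\phi^{-1}$ over $\fF$ to
$0\to J_m/J'\to J/J'\to J/J_m\to0$ gives an exact sequence
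\begin{equation}\label{eq_beil}
 0\to\mathcal V_0\boxtimes\cO_C(-2)\to
 \mathcal V_{m+1}\boxtimes\cO_C(-1)\to\cT(-D)\to0 .
\end{equation}
So $I_C$ kills $\cT$, and $\fF$ is a closed subscheme of $\fQ$.
Conversely, every sheaf of length $k$ on $C=\mathbb P^1$ has a
resolution of the form \eqref{eq_beil}. At each point of $\fQ$ the
module $J/J'$ is therefore an extension of $M_m^{\oplus k}$ by
$\bS_i^{\oplus k}$, and the quotients $M_s^{\oplus k}$ supply a
chain. Since $\fQ$ is reduced, $\fF=\fQ$.

The dimension $2n+k$ of $\fQ$ is the expected dimension of the fibre
product. All the varieties involved are smooth, so there are no
higher Tor sheaves. By (K1) the kernel of $\mathsf W_i^{(k)}$ is a
shift of the line bundle $\bigotimes_s(\det\mathcal V_s)^{e_s}$ on
$\fQ$. Here $e_s=k-(\nu_s,\al_{j_s})$, and $\nu_s$ is the weight of
$J_{s-1}$. By \eqref{eq_n}, step $s$ changes $n(\cdot)$ by $-ke_s$,
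so $\sum e_s=-1$. Also $\nu_{m+1}=\mu'+k\al_i$, so
$e_{m+1}=d_i-k$.

Let $H=\Nm\cO_C(1)$ be the hyperplane bundle of
$C^{(k)}=\mathbb P^k$. Push forward \eqref{eq_beil} and its twist by
$\cO_C(1)$. With \eqref{eq_norm} this gives
\[
 \det\mathcal V_0\simeq\det T\otimes H^{d_i},\qquad
 \det\mathcal V_{m+1}\simeq\det T\otimes H^{d_i+1}.
\]
So the kernel is a shift of $(\det T)^{-1}\otimes H^{-k}$. On the
other hand $\Delta_k\simeq H^{1-k}$ on $\mathbb P^k$, by the sequence
$0\to\cO\to p_*\cO_{\mathcal D}\to(H^{-1})^{\oplus(k-1)}\to0$. By
Lemma~\ref{lem_Q}, the kernel $\omega_b\otimes H^{-1}$ of
$\mathsf G^{(k)}_{\cO_C(-1)}$ is the same line bundle.
\end{proof}

\section{A direct isomorphism of the two constructions}\label{s3}

\subsection{The vertex representation}

Put $\K=\mathbb Q(q^{1/2})$. In this section $i$ ranges over
$1,\dots,r$. Choose signs $o(i)$ which are opposite on adjacent
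vertices of the finite Dynkin diagram. Let $x^\pm_{i,k}$ and
$h_{i,k}$ be the Drinfeld generators of $U$, normalized as in
\cite{B,BCP}. At level one they satisfy
\[
 [h_{i,k},h_{j,l}]=\delta_{k,-l}\,[ka_{ij}][k]/k,
\]
where $(a_{ij})$ is the Cartan matrix. The braid operators
$T_\beta$, $\beta\in Q$, commute with all $h_{i,k}$ \cite{B}.

Let $R_\G=\bigoplus_nR(\G_n)\otimes\K$, with the induction product.
It is the polynomial ring on elements $p_k(\g_j)$, $0\le j\le r$,
defined by
\[
 \sum_k\eta_k(\g_j)u^k=\exp\sum_{k\ge1}p_k(\g_j)u^k/k .
\]
Let $t$ be the class of the grading shift, so that $q=-t^{\pm1}$ by
(K2). Via $\rho\mapsto\cO_0\otimes\rho$ we identify $R_\G$ with the
sum of the Grothendieck groups of the $D_{\G_n}(\C^{2n})$ over $\K$.
By the Koszul resolution and \cite[Theorem 3]{W}, the Euler form is,
up to a power of $t$ in each degree, the weighted form of
\cite{FJW2} attached to
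\[
 a_{ij}(t)=(t+t^{-1}-2)\delta_{ij}+a_{ij}.
\]
For this form the adjoint of $p_k(\g_i)$ is the derivation
$p_k(\g_i)^\perp$ sending $p_l(\g_j)$ to
$\delta_{kl}\,k\,a_{ij}(t^k)$ \cite{FJW2}. So $\sP_i^{(k)}$ acts by
$\eta_k(\g_i)$, and $\sQ_i^{(k)}$ acts in each degree by a nonzero
multiple of $\eta_k(\g_i)^\perp$.

Let $R_\G^0$ be the subring generated by the $p_k(\g_i)$ with
$i\neq0$, and let $\Omega$ be the common kernel of the
$p_k(\g_i)^\perp$ with $i\ne0$. Then $R_\G=R_\G^0\otimes\Omega$.
Let $\K[Q]$ be the usual twisted group algebra. On
$\mathcal F_\G=R_\G\otimes\K[Q]$ put
\begin{gather}
 h_{i,-k}=o(i)^k\frac{[k]}k\,p_k(\g_i),\qquad
 h_{i,k}=(-o(i))^k\frac{[k]}k\,p_k(\g_i)^\perp\qquad(k>0),
 \label{eq_h}\\
 \sum_lx^\pm_{i,l}z^{-l-1}=
 \exp\Bigl(\pm\sum_{k>0}\frac{h_{i,-k}}{[k]}q^{\mp k/2}z^k\Bigr)
 \exp\Bigl(\mp\sum_{k>0}\frac{h_{i,k}}{[k]}q^{\mp k/2}z^{-k}\Bigr)
 e^{\pm\al_i}z^{\pm\partial_{\al_i}} .\notag
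\end{gather}
This is the vertex representation of \cite{FJW2}; the signs in
\eqref{eq_h} account for $q=-t^{\pm1}$. By the theorem of Frenkel
and Jing \cite{FJ}, $V=R_\G^0\otimes\K[Q]$ is the basic
representation of $U$, and $\mathcal F_\G=V\otimes\Omega$. In
particular each $V_\beta=R_\G^0\otimes e^\beta$ is an irreducible
Fock module for the $h_{i,k}$.

Call an integrable $U$-module $N$ {\em basic} if all its weights are
weights of $V$. By complete reducibility \cite[6.2.2]{Lu}, such a
module is $V\otimes\Omega_N$ for a graded vector space $\Omega_N$.
We write $N_\beta=\bigoplus_nN_{(\beta,n)}$. Then $\Omega_N$ is the
common kernel of the $h_{i,k}$, $k>0$, in $N_0$.

\subsection{The Heisenberg generators as words}

Define operators $P^\pm_{k,i}$ on basic modules by
\[
 \sum_kP^\pm_{k,i}u^k=
 \exp\sum_{k>0}o(i)^kq^{\pm k/2}\frac{h_{i,\pm k}}{[k]}u^k .
\]
Let $W^-_{k,i}=F_{j_{m+1}}^{(k)}\cdots F_{j_0}^{(k)}$ and
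$W^+_{k,i}=E_{j_0}^{(k)}\cdots E_{j_{m+1}}^{(k)}$ be the elements of
$U$ lifted by $\mathsf W_i^{(k)}$ and by the adjoint word.

\begin{lemma}\label{lem_heis}
Let $N$ be basic and let $(\beta,n+k)$ be deep. As maps between
$N_{(\beta,n)}$ and $N_{(\beta,n+k)}$, the operator $P^\pm_{k,i}$ is
a nonzero scalar multiple of $W^\pm_{k,i}$.
\end{lemma}

\begin{proof}
Let $E_\al$ and $F_\al$ be the real root vectors of \cite{BCP}. We
use the identity of Chari and Pressley \cite[Lemma 5.1]{CP}, in the
form given in \cite[\S2]{BCP}:
\[
 E_{\delta-\al_i}^{(k)}E_i^{(k)}\equiv P^+_{k,i}
 \pmod{\textstyle\sum_{0\le l<k}E_{l\delta+\al_i}U^+}.
\]
Apply the anti-involution which exchanges $E_j$ and $F_j$ and
inverts $q$ and the $K_j$. It commutes with the $T_j$ and sends
$h_{i,k}$ to $h_{i,-k}$. So
$F_i^{(k)}F_{\delta-\al_i}^{(k)}\equiv P^-_{k,i}$ modulo
$\sum_{l<k}U^-F_{l\delta+\al_i}$. Put $\mu=(\beta,n)$. By
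\eqref{eq_n}, $\mu-l\delta-\al_j$ is not a weight for $0\le l<k$ and
$j\ne0$. Hence the error terms vanish on the weight spaces in
question, and $F_j$ kills $N_\mu$ for $j\ne0$.

The weight $-k(\delta-\al_i)$ subspace of $U^-/\sum_{j\ne0}U^-F_j$
has dimension at most one. It is enough to see this at $q=1$, where
the quotient is the enveloping algebra of
$z^{-1}\mathfrak g[z^{-1}]$, with $\mathfrak g$ of finite type. A PBW
monomial of this weight has at most $k$ factors, whose finite weights
add up to $k\al_i$. Pairing with $\al_i$ shows that there are
exactly $k$ factors, each of weight $\al_i-\delta$.

The element $F_{j_m}^{(k)}\cdots F_{j_0}^{(k)}$ is nonzero in this
subspace, since it takes a highest weight vector of weight
$k\Lambda_0$ to an extremal vector. So $F_{\delta-\al_i}^{(k)}$ is
congruent to $c$ times it for some $c\in\K$, and
$P^-_{k,i}=c\,W^-_{k,i}$ on $N_\mu$. We have $c\ne0$, because
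$P^-_{k,i}$ is injective on $V$. Applying the anti-involution to the
last congruence gives the assertion for $P^+_{k,i}$ in the same way.
\end{proof}

\subsection{Grothendieck groups}

Let $N=\bigoplus_\mu K^{\C^\times}(\M(\mu))\otimes\K$, with the
action (K2).

\begin{theorem}\label{th_K}
There are scalars $c_\mu\in\K^\times$ such that the maps
\[
 v\mapsto c_\mu\,[\Psi_\mu](v)\otimes e^\beta,
 \qquad v\in N_\mu,\quad\mu=(\beta,n),
\]
form an isomorphism $N\to\mathcal F_\G$ of
$U_q(\widehat{\mathfrak g})$-modules.
\end{theorem}

\begin{proof}
Identify $N_0$ with $R_\G$ by the maps $[\Psi_{(0,n)}]$. The
operators $P^\pm_{k,i}$ commute with translations. So by
\eqref{eq_psi} they may be computed at deep weights, up to scalars.
By Lemma~\ref{lem_heis} and Theorem~\ref{th_word}, in each degree
$P^-_{k,i}$ is a nonzero multiple of $\eta_k(\g_i)$, and $P^+_{k,i}$
is a nonzero multiple of $\eta_k(\g_i)^\perp$. In particular
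$\Omega_N=\Omega$.

Rescale the identification, degree by degree, so that
$P^-_{1,1}=q^{-1/2}\g_1$. All the $P^-_{k,j}$ commute with this
operator. Hence $P^-_{k,j}=c_{k,j}\,\eta_k(\g_j)$, with $c_{k,j}$
independent of the degree and $c_{0,j}=1$.

On $R_\G^0$ the operator $h_{i,1}$ is now a derivation, and in each
degree it is a multiple of $p_1(\g_i)^\perp$. Evaluating on powers
of $\g_i$ shows that the multiple $b_i$ does not depend on the
degree. We have
\[
 [h_{i,1},P^-_{k,j}]=o(j)q^{-1/2}[a_{ij}]P^-_{k-1,j},\qquad
 p_1(\g_i)^\perp\eta_k(\g_j)=a_{ij}(t)\,\eta_{k-1}(\g_j),
\]
and $a_{ij}(t)=-o(i)o(j)[a_{ij}]$. It follows that
\[
 c_{k,j}/c_{k-1,j}=-o(i)q^{-1/2}/b_i
 \qquad\text{whenever }a_{ij}\ne0 .
\]
The Dynkin diagram is connected, so this ratio is independent of
$k$ and $j$. It therefore equals $c_{1,1}=q^{-1/2}$, which gives the
first formula in \eqref{eq_h}. The second follows, since its two
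sides kill $\Omega$ and have the same commutators with the
$h_{j,-l}$.

We have obtained an isomorphism of Heisenberg modules
$N_0\to R_\G\otimes e^0$. As $N=V\otimes\Omega_N$, it extends
uniquely to an isomorphism of $U$-modules $\psi:N\to\mathcal F_\G$,
which commutes with the operators $T_\beta$. On
$\mathcal F_\G=V\otimes\Omega$ the operator $T_\beta$ acts through
$V$ and commutes with the $h_{i,k}$. So it sends $f\otimes e^0$ to a
fixed nonzero multiple of $f\otimes e^\beta$. Comparing with
\eqref{eq_psi}, we see that $\psi$ has the stated form on every
weight space.
\end{proof}

\subsection{Derived categories}

As in \cite{W}, let $\mathcal P_k(\G_0^*)$ be the set of
partition-valued functions of total size $k$ on the nontrivial
irreducible characters of $\G$. We identify its elements with the
corresponding irreducible representations of $\G_k$. These are
exactly the constituents of the induction products
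$\eta_{k_1}(\g_{i_1})\eta_{k_2}(\g_{i_2})\cdots$ with
$\sum k_s=k$ and all $i_s\ne0$. Let $\mathcal H(n,n')$ be the finite
set of functors
\[
 \sP^\rho\sQ^\sigma:D_{\G_n}(\C^{2n})\to D_{\G_{n'}}(\C^{2n'}),
 \qquad\sigma\in\mathcal P_{n-l}(\G_0^*),\quad
 \rho\in\mathcal P_{n'-l}(\G_0^*),
\]
where $0\le l\le\min(n,n')$.

\begin{theorem}\label{th_cat}
Let $\mu=(\beta,n)$ and $\mu'=(\beta',n')$ be weights. Transport
kernels from $\M(\mu)$ to $\M(\mu')$ by
$\mathsf X\mapsto\Psi_{\mu'}\mathsf X\Psi_\mu^{-1}$.
\begin{enumerate}
\item If $\mu$ and $\mu'$ are deep, every word from $\mu$ to $\mu'$
becomes a finite direct sum of shifts of elements of
$\mathcal H(n,n')$. Every element of $\mathcal H(n,n')$ occurs in
some word.
\item For arbitrary $\mu$ and $\mu'$, the thick subcategory
generated by the shifts of words is carried onto the thick
subcategory generated by the shifts of elements of
$\mathcal H(n,n')$. Every word becomes an iterated cone of such
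shifts.
\end{enumerate}
\end{theorem}

\begin{proof}
Equivariant Hom spaces between kernels are finite dimensional,
because $\C^\times$ contracts the affinizations. So the categories
of kernels have the Krull--Schmidt property.

Each element of $\mathcal H(n,n')$ is indecomposable. Indeed, let
$\Lambda=\{((x,0),(x,0))\mid x\in\C^{2l}\}$ in
$\C^{2n}\times\C^{2n'}$. Its stabilizer in $\G_n\times\G_{n'}$ is
$\G_l\times\G_{n-l}\times\G_{n'-l}$. The kernel of
$\sP^\rho\sQ^\sigma$ is a shift of the sheaf induced from
$\cO_\Lambda\otimes\sigma^*\otimes\rho$. There are no maps between
the summands on different translates of $\Lambda$, so the
equivariant endomorphisms of this sheaf are scalars.

Suppose that $\mu$ and $\mu'$ are deep. For each weight $\nu$, let
$\mathcal K_\nu$ be the {\em split} Grothendieck group of the
kernels from $\M(\mu)$ to $\M(\nu)$. With $q=[1]\{-1\}$, it is a
free $\mathbb Z[q^{\pm1}]$-module on the indecomposable kernels
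taken up to powers of this shift. By (K2), composition makes
$N=\bigoplus_\nu\mathcal K_\nu\otimes\K$ a basic $U$-module. Let
$v\in N_\mu$ be the class of the identity functor. The class of
every word lies in $Uv$.

The Heisenberg submodule of $N_\beta=V_\beta\otimes\Omega_N$
generated by $v$ has the form $V_\beta\otimes\Omega'$. Then
$Uv=V\otimes\Omega'$. Hence the weight $\mu'$ part of $Uv$ is
spanned by the vectors
\begin{equation}\label{eq_span}
 P^-_{k_1,i_1}P^-_{k_2,i_2}\cdots\;T_{-\beta}\,T_{-\beta'}^{-1}\;
 P^+_{k'_1,i'_1}P^+_{k'_2,i'_2}\cdots\;v .
\end{equation}
Here the operators $P^+$ lead from $(\beta,n)$ to some $(\beta,l)$.
The translations lead through $(\beta+\beta',l)$ to $(\beta',l)$,
and the operators $P^-$ lead on to $(\beta',n')$. All the weights
between consecutive factors are deep.

By Lemma~\ref{lem_heis}, each $P^\pm$ in \eqref{eq_span} is a
multiple of the corresponding $W^\pm$. By the first assertion of
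Lemma~\ref{lem_trans}, each braid operator in the two translations
acts as a multiple of a single divided power. So \eqref{eq_span} is
a multiple of the class of a word. By Theorem~\ref{th_word} and
Lemma~\ref{lem_trans}, the transport of this word is a shift of
\begin{equation}\label{eq_PQ}
 \sP_{i_1}^{(k_1)}\sP_{i_2}^{(k_2)}\cdots\,
 \sQ_{i'_1}^{(k'_1)}\sQ_{i'_2}^{(k'_2)}\cdots .
\end{equation}
By transitivity of induction, \eqref{eq_PQ} is a direct sum of
elements of $\mathcal H(n,n')$, and every element occurs in some
such product.

Thus the class in $\mathcal K_{\mu'}\otimes\K$ of any word is a
linear combination of classes of indecomposable kernels whose
transports are shifts of elements of $\mathcal H(n,n')$. Since
$\mathcal K_{\mu'}$ is free on the indecomposables, no other
summand can occur in the word. This proves (1).

For arbitrary weights, $\Psi_\mu$ and $\Psi_{\mu'}$ differ from the
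equivalences at deep weights by translations. By (K3), translations
and their inverses are iterated cones of shifts of words. So the
transport of a word is an iterated cone of shifts of transports of
words between deep weights, to which (1) applies. Conversely, by (1)
and (K3), each element of $\mathcal H(n,n')$ is the transport of a
direct summand of an iterated cone of shifts of words. This proves
(2).
\end{proof}

The weight $\Lambda_0=(0,0)$ is deep and $\M(\Lambda_0)$ is a point.
Taking $\mu=\Lambda_0$ in the theorem, we recover the irreducible
representations themselves from the geometry.

\begin{corollary}
Let $\mu=(\beta,n)$ be deep. Apply all words from $\Lambda_0$ to
$\mu$ to the structure sheaf of the point. Up to shift, the
indecomposable summands of the resulting complexes on $Y^{[n]}$ are
exactly the $\Psi_\mu^{-1}(\cO_0\otimes\rho)$ with
$\rho\in\mathcal P_n(\G_0^*)$.
\end{corollary}

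\begin{remark}
For $n=1$ these are the sheaves $\cO_{C_i}(-1)$ of the classical
McKay correspondence. For general $n$, the same set
$\mathcal P_n(\G_0^*)$ indexes the irreducible components of the
central fibre of $Y^{[n]}\to\C^{2n}/\G_n$
\cite[Proposition 2]{W}. The corollary is a coherent sheaf
counterpart of the description of RoCK blocks by wreath products
\cite{ChK,EK}.
\end{remark}

\begin{thebibliography}{CKL3}

\bibitem[B]{B} J. Beck, {\em Braid group action and quantum affine
algebras}, Comm. Math. Phys. {\bf 165} (1994).

\bibitem[BCP]{BCP} J. Beck, V. Chari and A. Pressley, {\em An
algebraic characterization of the affine canonical basis}, Duke
Math. J. {\bf 99} (1999), math/9808060.

\bibitem[BK]{BK} R. Bezrukavnikov and D. Kaledin, {\em McKay
equivalence for symplectic resolutions of quotient singularities},
Proc. Steklov Inst. Math. {\bf 246} (2004).

\bibitem[BKR]{BKR} T. Bridgeland, A. King and M. Reid, {\em The
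McKay correspondence as an equivalence of derived categories}, J.
Amer. Math. Soc. {\bf 14} (2001).

\bibitem[CGM]{CGM} E. Carlsson, E. Gorsky and A. Mellit, {\em The
$\mathbb A_{q,t}$ algebra and parabolic flag Hilbert schemes}, Math.
Ann. {\bf 376} (2020).

\bibitem[CK]{CK} S. Cautis and J. Kamnitzer, {\em Braiding via
geometric Lie algebra actions}, Compos. Math. {\bf 148} (2012).

\bibitem[CKL]{CKL} S. Cautis, J. Kamnitzer and A. Licata, {\em
Coherent sheaves on quiver varieties and categorification}, Math.
Ann. {\bf 357} (2013), arXiv:1104.0352.

\bibitem[CKL2]{CKL2} S. Cautis, J. Kamnitzer and A. Licata, {\em
Coherent sheaves and categorical $\mathfrak{sl}_2$ actions}, Duke
Math. J. {\bf 154} (2010).

\bibitem[CKL3]{CKL3} S. Cautis, J. Kamnitzer and A. Licata, {\em
Derived equivalences for cotangent bundles of Grassmannians via
categorical $\mathfrak{sl}_2$ actions}, J. Reine Angew. Math.
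{\bf 675} (2013).

\bibitem[CL1]{CL1} S. Cautis and A. Licata, {\em Heisenberg
categorification and Hilbert schemes}, Duke Math. J. {\bf 161}
(2012).

\bibitem[CL2]{CL2} S. Cautis and A. Licata, {\em Vertex operators
and 2-representations of quantum affine algebras}, arXiv:1112.6189.

\bibitem[CP]{CP} V. Chari and A. Pressley, {\em Quantum affine
algebras at roots of unity}, Represent. Theory {\bf 1} (1997).

\bibitem[ChK]{ChK} J. Chuang and R. Kessar, {\em Symmetric groups,
wreath products, Morita equivalences, and Brou\'e's abelian defect
group conjecture}, Bull. London Math. Soc. {\bf 34} (2002).

\bibitem[CB]{CB} W. Crawley-Boevey, {\em Geometry of the moment map
for representations of quivers}, Compos. Math. {\bf 126} (2001).

\bibitem[EK]{EK} A. Evseev and A. Kleshchev, {\em Blocks of
symmetric groups, semicuspidal KLR algebras and zigzag Schur--Weyl
duality}, Ann. of Math. {\bf 188} (2018).

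\bibitem[FT]{FT} B. Feigin and A. Tsymbaliuk, {\em Equivariant
K-theory of Hilbert schemes via shuffle algebra}, Kyoto J. Math.
{\bf 51} (2011).

\bibitem[FJ]{FJ} I. Frenkel and N. Jing, {\em Vertex representations
of quantum affine algebras}, Proc. Nat. Acad. Sci. USA {\bf 85}
(1988).

\bibitem[FJW1]{FJW1} I. Frenkel, N. Jing and W. Wang, {\em Vertex
representations via finite groups and the McKay correspondence},
Int. Math. Res. Not. (2000), math/9907166.

\bibitem[FJW2]{FJW2} I. Frenkel, N. Jing and W. Wang, {\em Quantum
vertex representations via finite groups and the McKay
correspondence}, Comm. Math. Phys. {\bf 211} (2000), math/9907175.

\bibitem[GSV]{GSV} G. Gonzalez-Sprinberg and J.-L. Verdier, {\em
Construction g\'eom\'etrique de la correspondance de McKay}, Ann.
Sci. \'Ecole Norm. Sup. {\bf 16} (1983).

\bibitem[Gr]{Gr} I. Grojnowski, {\em Instantons and affine algebras
I: the Hilbert scheme and vertex operators}, Math. Res. Lett.
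{\bf 3} (1996).

\bibitem[H1]{H1} M. Haiman, {\em Hilbert schemes, polygraphs and the
Macdonald positivity conjecture}, J. Amer. Math. Soc. {\bf 14}
(2001).

\bibitem[H2]{H2} M. Haiman, {\em Vanishing theorems and character
formulas for the Hilbert scheme of points in the plane}, Invent.
Math. {\bf 149} (2002).

\bibitem[KV]{KV} M. Kapranov and E. Vasserot, {\em Kleinian
singularities, derived categories and Hall algebras}, Math. Ann.
{\bf 316} (2000).

\bibitem[Kr]{Kr} A. Krug, {\em Remarks on the derived McKay
correspondence for Hilbert schemes of points and tautological
bundles}, Math. Ann. {\bf 371} (2018).

\bibitem[Ku]{Ku} A. Kuznetsov, {\em Quiver varieties and Hilbert
schemes}, Mosc. Math. J. {\bf 7} (2007).

\bibitem[Li]{Li} J. Lipman, {\em Rational singularities, with
applications to algebraic surfaces and unique factorization}, Publ.
Math. IH\'ES {\bf 36} (1969).

\bibitem[Lo]{Lo} I. Losev, {\em On inductive construction of Procesi
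bundles}, arXiv:1901.05862.

\bibitem[Lu]{Lu} G. Lusztig, {\em Introduction to quantum groups},
Birkh\"auser, 1993.

\bibitem[MS]{MS} D. Maclagan and G. Smith, {\em Smooth and
irreducible multigraded Hilbert schemes}, Adv. Math. {\bf 223}
(2010).

\bibitem[Na]{Na} K. Nagao, {\em Quiver varieties and Frenkel--Kac
construction}, J. Algebra {\bf 321} (2009).

\bibitem[N1]{N1} H. Nakajima, {\em Quiver varieties and Kac--Moody
algebras}, Duke Math. J. {\bf 91} (1998).

\bibitem[N2]{N2} H. Nakajima, {\em Lectures on Hilbert schemes of
points on surfaces}, Amer. Math. Soc., 1999.

\bibitem[N3]{N3} H. Nakajima, {\em Quiver varieties and finite
dimensional representations of quantum affine algebras}, J. Amer.
Math. Soc. {\bf 14} (2001).

\bibitem[SV]{SV} O. Schiffmann and E. Vasserot, {\em The elliptic
Hall algebra and the K-theory of the Hilbert scheme of
$\mathbb A^2$}, Duke Math. J. {\bf 162} (2013).

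\bibitem[W]{W} W. Wang, {\em Hilbert schemes, wreath products, and
the McKay correspondence}, math/9912104.

\bibitem[We]{We} J. J. Wen, {\em Wreath Macdonald polynomials as
eigenstates}, arXiv:1904.05015.

\end{thebibliography}
\end{document}
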